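\documentclass{amsart}
\usepackage[margin=2cm,letterpaper]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\MM}{\mathbf M}
\newcommand{\FF}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\NN}{\mathbf N}
\newcommand{\Spe}{\mathbf{Spe}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Alg}{\mathbf{Alg}}
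\newcommand{\CAlg}{\mathbf{CAlg}}
\newcommand{\CMon}{\mathbf{CMon}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\Free}{\operatorname{Free}}
\newcommand{\Res}{\operatorname{Bar}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\ot}{\otimes}

\begin{document}

\title{Classification of homotopy theories of symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the symmetric monoidal model categories whose symmetric powers are homotopy invariant, under mild technical assumptions.
The complete invariant is the underlying presentable $\infty$-category, equipped with an action of Joyal's species and a unit.
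Every such action is realized by the strict quotients $X^{\ot n}/H$ of a symmetric h-monoidal model category.
Strictly commutative monoids turn out to be much less rigid than the known examples suggest.
The stable homotopy category has a proper class of models with pairwise inequivalent homotopy theories of commutative ring spectra.
For spaces we find all possible forms of the Dold--Thom theorem:
a connective ring spectrum $E$ is the coefficient ring of the infinite symmetric power in some model if and only if $\pi_0E$ admits a ring homomorphism to~$\Z$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A symmetric monoidal model category $\M$ contains more homotopical information than its symmetric monoidal $\infty$-category $\M_\infty$.
The strict quotients
\begin{equation}\label{eq:quotients}
(X_1^{\ot n_1}\ot\cdots\ot X_e^{\ot n_e})/H,\qquad H\subset\Sigma_{n_1}\times\cdots\times\Sigma_{n_e},
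\end{equation}
often preserve weak equivalences between cofibrant objects, but their derived functors cannot be read off from the tensor product of~$\M_\infty$.
For instance, simplicial sets and $\mathcal I$-spaces both present the homotopy theory of spaces.
The infinite symmetric power of a connected space computes its integral homology in the first model \cite{DT} and its stable homotopy in the second \cite{SS}.
This leads to the question studied here:
what are all the possible homotopy theories of symmetric powers, and what can strictly commutative monoids model?

Building on work of Lurie \cite{HA}, Gorchinskiy and Guletski\u\i\ \cite{GG}, and White \cite{White},
Pavlov and Scholbach \cite{PS1,PS2} found conditions that make the quotients \eqref{eq:quotients} homotopically meaningful, namely symmetric h-monoidality and symmetroidality.
Their further condition of symmetric flatness forces these quotients to be homotopy quotients.
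On the $\infty$-categorical side, Nikolaus and Sagave \cite{NS} showed that every presentably symmetric monoidal $\infty$-category has a model,
and Arakawa \cite{Arakawa} proved Pavlov's conjecture \cite{Pavlov} that combinatorial symmetric monoidal model categories and presentably symmetric monoidal $\infty$-categories have the same homotopy theory; see also \cite{BC}.
These comparisons forget the quotients \eqref{eq:quotients}.
Derived algebraic geometry needs to remember them \cite{Raksit,AHKN}, and for this purpose Nuiten and To\"en introduced $\Theta$-categories \cite{NT}, later refined in \cite{NTV}.
They describe their definition as a minimalist substitute for a theory of symmetric monoidal $\infty$-categories with symmetric powers.

We identify exactly the structure that the quotients \eqref{eq:quotients} induce on $\M_\infty$.
A \emph{power model category} is, up to technical conditions, a flat, symmetric h-monoidal model category in which these quotients preserve cofibrant objects (Definition~\ref{def:power-model}).
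All colored operads are admissible in it.
A \emph{power structure} on a presentable $\infty$-category is an action of the monoidal category of colored species, that is, a system of abstract operations of the shape \eqref{eq:quotients} which compose as the strict ones do (Definitions \ref{def:power} and~\ref{def:unit}).

\begin{theorem}\label{thm:A}
\textup{(See Theorems \ref{thm:existence} and \ref{thm:uniqueness} for precise statements.)}
Every unital power structure on a presentable $\infty$-category is induced by a power model category.
Two power model categories induce equivalent unital power structures if and only if they are connected by a zigzag of strong symmetric monoidal Quillen equivalences of power model categories.
\end{theorem}

The stable homotopy category is monoidally unique \cite{Shipley1}, and its standard models all give the same commutative ring spectra \cite{MMSS}.
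The existence part of Theorem~\ref{thm:A} shows that the second fact is special to those models.

\begin{theorem}
\textup{(See Corollary \ref{cor:spectra}.)}
There is a proper class of power model categories, all presenting the symmetric monoidal $\infty$-category of spectra, whose homotopy theories of commutative monoids are pairwise inequivalent.
\end{theorem}

In any model of spaces, the grouplike commutative monoids are the connective modules over a ring spectrum.
The two models above give $H\Z$ and the sphere spectrum. We determine the entire list.

\begin{theorem}\label{thm:C}
\textup{(See Theorem \ref{thm:spaces} and Corollary \ref{cor:dold-thom}.)}
A connective associative ring spectrum $E$ arises from a power model category of spaces if and only if there is a ring homomorphism $\pi_0E\to\Z$.
In such a model, the strict infinite symmetric power of a connected pointed space satisfies
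$$\pi_*\SP^\infty(X)\cong\widetilde E_*(X).$$
\end{theorem}

Thus $ku$, $MU$, and $tmf$ each have a Dold--Thom theorem.
Before group completion, the invariant is a graded semiring space.
We realize every graded semiring whose weight~$2$ part is $B\Sigma_2$, and we find an obstruction in weight~$2$ in general.
It shows that some $\Theta$-structures on spaces come from no power model category (Example~\ref{ex:F2}).
We do not determine all possibilities in weight~$2$.

The proof of Theorem~\ref{thm:A} follows the pattern of Dugger's presentation theorem \cite{Dugger}, with an operad in place of a small category.
The symmetric groups do not act freely on this operad, and their fixed points record the symmetric powers.
The model category consists of right modules over it.
The unit needs a separate step, since it cannot be cofibrant in general.
The new power structures come from a family of monoidal endofunctors of the category of species, given by fixed points of a self-similar group.

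Species and power structures are introduced in \S\ref{sec:species}, and power model categories in \S\ref{sec:models}.
The operad is constructed in \S\ref{sec:modules}, and Theorem~\ref{thm:A} is proved in \S\ref{sec:realization}.
We twist power structures in \S\ref{sec:twist} and treat spectra and spaces in \S\ref{sec:applications}.

\numberwithin{equation}{subsection}

\section{Species and power structures}\label{sec:species}

This section sets up the $\infty$-categorical side of the classification.
We write $\cS$ for the $\infty$-category of spaces.
The following consequence of the Barr--Beck theorem \cite[Corollary~4.7.3.16]{HA} will be called the \emph{comparison principle}:
a functor over $\C$ between two $\infty$-categories monadic over $\C$ is an equivalence if it preserves free objects.

\subsection{Species}

Species and their analytic functors are due to Joyal \cite{Joyal}; see \cite{GJ} for the colored case.
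Fix an infinite set $K$ of colors, and let $\Sigma_K$ be the groupoid of \emph{nonempty} finite $K$-colored sets.
A \emph{species} is a functor $X\colon\Sigma_K\times K\to\mathbf{Set}$.
Species form a monoidal category $\Spe$ under substitution:
$$(X\circ Y)(S;k)=\coprod X(P;k)\times\prod_{b\in P}Y(S_b;k_b).$$
The coproduct runs over the partitions of $S$ into nonempty blocks $S_b$, $b\in P$, together with a coloring $b\mapsto k_b$ of~$P$.
A subgroup $H\subset\Aut(S)$ and a color $k$ determine an \emph{orbit} $c\in\Spe$, characterized by $\hom(c,X)=X(S;k)^H$.
Every species is a coproduct of orbits.

If $\M$ is a cocomplete closed symmetric monoidal category, then $\Spe$ acts on $\M^K$ by
$$T_X(x)_k=\colim_{S\in\Sigma_K}X(S;k)\cdot\bigotimes_{s\in S}x_{k_s}.$$
The orbits act by the functors \eqref{eq:quotients}.

A map of simplicial species is a \emph{level equivalence} if it induces weak equivalences on all fixed points $X(S;k)^H$.
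By Elmendorf's theorem \cite{Elmendorf}, these maps and the monomorphisms define a model structure whose $\infty$-category consists of the presheaves on the category of orbits.
Coproducts, filtered colimits, pushouts along monomorphisms, and diagonals $|X_\bullet|$ of simplicial objects are homotopy colimits, since they commute with fixed points.
Substitution preserves level equivalences in both variables, because
\begin{equation}\label{eq:fixed}
(X\circ Y)(S;k)^H=\coprod X(P;k)^H\times\prod_{[b]\in P/H}Y(S_b;k_b)^{H_b},
\end{equation}
where the coproduct now runs over $H$-invariant colored partitions.

A \emph{sequence} is a functor $\Sigma_K\to\sSet$, so a simplicial species is a $K$-tuple of sequences.
An \emph{extended sequence} has in addition a value on the empty set.
Extended sequences form a symmetric monoidal category under Day convolution.
Its tensor product preserves monomorphisms and level equivalences.

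\subsection{Power structures}

For a presentable $\infty$-category $\C$, let $\End_\sigma(\C^K)$ denote the presentable monoidal $\infty$-category of endofunctors of $\C^K$ that preserve sifted colimits.

\begin{definition}\label{def:power}
A \emph{power structure} on $\C$ is a monoidal functor $\T\colon\Spe\to\End_\sigma(\C^K)$, $X\mapsto\T_X$, with the following properties.
\begin{enumerate}[(i)]
\item $\T$ preserves coproducts. The orbit with a single input of color $j$ and output $k$ acts by placing $x_j$ in position $k$ and the initial object everywhere else.
\item There are an uncountable regular cardinal $\kappa$, for which $\C$ is $\kappa$-presentable, and a family $t\in\C^K$ of $\kappa$-compact objects that contains every $\kappa$-compact object up to equivalence,
such that the components of $\T_c(t)$ are $\kappa$-compact for all orbits $c$.
\end{enumerate}
\end{definition}

Condition (ii) only says that the supply $K$ of variables is large enough.
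Substituting orbits with one input and using (i), we see that an orbit $c$ with $e$ input colors gives a functor $\T_c\colon\C^e\to\C$, which up to equivalence is independent of the names of the colors.
In particular, we obtain a functor $\ot\colon\C^2\to\C$ and functors $\Sym^n\colon\C\to\C$ for $n\ge1$.
The same substitutions show that a $\Spe$-equivariant functor $\C^K\to\C'^K$ is the $K$-th power of a functor $\C\to\C'$.

Fix a color $o$. The functor $\End_\sigma(\C)\times\End_\sigma(\C^{K\setminus o})\to\End_\sigma(\C^K)$ is fully faithful, so the species with the single color $o$ act on $\C$.
The nonunital commutative operad therefore gives a monad $\Sym^+=\coprod_{n\ge1}\Sym^n$ on $\C$.

We extend $\T$ to simplicial species by geometric realization.
The extension is monoidal, because composition in $\End_\sigma(\C^K)$ preserves sifted colimits in each variable.
By (i), it factors through a colimit-preserving functor on the presheaves on orbits. In particular, it inverts level equivalences.

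Let $c$ be an orbit with no input of color $o$ and with $m\ge1$ inputs of color $j$.
Replace each of these $m$ inputs by a pair of inputs with colors $o$ and $j$, on which $H$ acts diagonally.
The resulting orbit maps to the tensor product of $c$ with the $m$-th symmetric power in the color $o$.
For a $\Sym^+$-algebra $u$ we get a map
\begin{equation}\label{eq:theta}
\theta\colon\T_c(\dots,u\ot x_j,\dots)\to\Sym^m(u)\ot\T_c(\dots,x_j,\dots)\to u\ot\T_c(\dots,x_j,\dots).
\end{equation}

\begin{definition}\label{def:unit}
A \emph{unit} for $\T$ is a $\Sym^+$-algebra $u$ such that $u\ot-$ is an equivalence of $\C$, the multiplication $u\ot u\to u$ is an equivalence, and all the maps $\theta$ are equivalences.
An \emph{equivalence} of unital power structures is a $\Spe$-equivariant equivalence $\C^K\simeq\C'^K$ that matches the units.
\end{definition}

\numberwithin{equation}{section}

\section{Power model categories}\label{sec:models}

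We now turn to the model-categorical side, in the terminology of \cite{PS1}.
For a finite family $s$ of maps and a multi-index $n\ne0$, the iterated pushout product $s^{\pp n}$ carries an action of $\Sigma_n=\prod\Sigma_{n_i}$.
An \emph{h-cofibration} is a map along whose pushouts cobase change preserves weak equivalences.
A symmetric monoidal model category is \emph{flat} if $y\pp s$ is a weak equivalence for every weak equivalence $y$ and cofibration $s$.
It is \emph{symmetric h-monoidal} if $Y\ot_{\Sigma_n}s^{\pp n}$ is an (acyclic) h-cofibration for every $\Sigma_n$-object $Y$ and every family $s$ of (acyclic) cofibrations. This implies left properness.
\emph{Pretty smallness} holds, for example, if the generating cofibrations have finitely presentable domains and codomains.
It implies that filtered colimits are homotopy colimits \cite[Lemma~2.2]{PS1}.

\begin{definition}\label{def:power-model}
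A \emph{power model category} is a combinatorial, tractable, pretty small, flat, symmetric h-monoidal model category $\M$ such that:
\begin{enumerate}[(a)]
\item $\M$ is a simplicial model category, with tensoring given by a strong symmetric monoidal left adjoint $\sSet\to\M$, and geometric realization preserves objectwise weak equivalences;
\item $s^{\pp n}/H$ is a cofibration for every finite family $s$ of cofibrations, every $n\ne0$, and every $H\subset\Sigma_n$.
\end{enumerate}
\end{definition}

Condition (b) is symmetroidality with respect to the maps $\emptyset\to U\cdot1$, for $U$ a finite $\Sigma_n$-set.
Simplicial sets and simplicial modules are examples \cite[\S7]{PS1}.
So are simplicial symmetric spectra with the positive flat stable model structure \cite{Shipley2,PS3}.

Three results of Pavlov and Scholbach will be used.
\begin{enumerate}[(PS1)]
\item For a family $s\colon X\to X'$, the map $Y\ot_{\Sigma_n}X^{\ot n}\to Y\ot_{\Sigma_n}X'^{\ot n}$ is a finite composite of pushouts of maps $Y_m\ot_{\Sigma_m}s^{\pp m}$, one for each $0\ne m\le n$.
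The last map in the composite is $Y\ot_{\Sigma_n}s^{\pp n}$ \cite[Lemma~4.3.5]{PS1}.
\item Condition (b) can be checked on generating cofibrations.
In a pretty small, left proper model category, each half of symmetric h-monoidality can be checked on a generating class of cofibrations, respectively acyclic cofibrations \cite[Theorem~4.3.7]{PS1}.
\item The modules over a commutative monoid in a power model category form a power model category, with the transferred model structure \cite[Theorem~5.9]{PS1}.
Here the statement about realizations is clear, since they are computed on underlying objects.
\end{enumerate}

\begin{proposition}\label{prop:induced}
Let $\M$ be a power model category. For $K$ large enough, the functors $T_X$ induce a power structure $\T$ on $\M_\infty$.
\end{proposition}

\begin{proof}
By (b), $T_X$ preserves cofibrant objects.
By (PS1) and symmetric h-monoidality, it takes acyclic cofibrations between cofibrant objects to weak equivalences.
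Hence it preserves all weak equivalences between cofibrant objects, and the action of $\Spe$ descends to $\M_\infty^K$.
The functor $T_X$ commutes with filtered colimits and geometric realizations, and in $\M$ both are always homotopy colimits.
Applying this to projectively cofibrant, respectively Reedy cofibrant, diagrams shows that $\T_X$ preserves sifted colimits.
Condition (i) of Definition~\ref{def:power} is clear.
Up to renaming colors, the $\T_c$ are countably many accessible functors, so they preserve $\kappa$-compact objects for a suitable $\kappa$ independent of $K$. This gives (ii).
\end{proof}

We write $\CAlg(\M)$ and $\CAlg^+(\M)$ for unital and nonunital commutative monoids.

\begin{lemma}\label{lem:algebras}
Let $\M$ be a power model category.
\begin{enumerate}[(i)]
\item The algebras over any colored simplicial operad have a transferred model structure. On $\infty$-categories, the forgetful functor is monadic and preserves sifted colimits.
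\item A cofibrant object of $\CAlg^+(\M)$ is cofibrant in $\M$. The unit map of a cofibrant object of $\CAlg(\M)$ is a cofibration in $\M$.
\item $\CAlg^+(\M)_\infty\simeq\Alg_{\Sym^+}(\M_\infty)$.
\item The nonunital commutative monoid $1$ defines a unit $u$ for $\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The model structure exists by \cite[Theorem~1.1]{PS2}, and it is simplicial.
Filtered colimits and realizations of algebras are computed in $\M$, where they are homotopy colimits. Now apply the Barr--Beck theorem.

(ii): Attaching a free cell $s$ to a commutative monoid $Y$ is a countable composite of pushouts of the maps $Y\ot s^{\pp n}/\Sigma_n$ \cite{White}.
In the nonunital case $Y$ is replaced by $1\sqcup Y$. The claim follows from (b) by induction on cells.

(iii): By (ii), the algebras with cofibrant underlying object present $\CAlg^+(\M)_\infty$.
They map to $\Alg_{\Sym^+}(\M_\infty)$, and the comparison principle applies.

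(iv): Represent $u$ by a cofibrant replacement $u\to1$ in $\CAlg^+(\M)$.
By flatness, $u\ot x\to x$ is a weak equivalence for cofibrant $x$.
The composite of $\theta$ with $u\ot T_c(x)\to T_c(x)$ is $T_c$ applied to $u\ot x_j\to x_j$, so $\theta$ is a weak equivalence.
\end{proof}

\numberwithin{equation}{subsection}

\section{Right modules over an operad}\label{sec:modules}

Throughout \S\ref{sec:modules} and \S\ref{sec:realization}, we fix a unital power structure $(\C,\T,u)$ and $\kappa$, $t$ as in Definition~\ref{def:power}.
In this section we present $(\C,\T)$ by right modules over an operad, ignoring the unit.

\subsection{The endomorphism operad}

An \emph{operad} is a monoid in simplicial species. It thus has color set $K$ and no constants.
We consider operads up to level equivalence.
Fixed-point equivalences of operads were studied by Bonventre and Pereira \cite{BP} for equivariant operads and graph subgroups.
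Here there is no ambient group, and we use all subgroups of the symmetric groups.

Right modules over an operad $O$ in extended sequences form a closed symmetric monoidal category $\N$, whose tensor product is that of the underlying extended sequences \cite{Fresse}.
Let $\N^+$ consist of the modules with empty value on the empty set.
Every $X\in\N$ splits as $X(\emptyset)\sqcup X^+$ with $X^+\in\N^+$.
The action of $\Spe$ on $(\N^+)^K$ is given by substitution on the left.

\begin{lemma}\label{lem:transfer}
The following categories have simplicial model structures transferred from the level structure on simplicial species or sequences:
operads, $\N^+$, $\CAlg^+(\N^+)$, and, along $X\mapsto X^+$, the modules over a commutative monoid in $\N$.
In the first three cases, the forgetful functor of $\infty$-categories is monadic and preserves sifted colimits.
\end{lemma}

\begin{proof}
Each structure is given by equivariant maps out of finite products, subject to equations.
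The functors $\mathrm{Ex}^\infty$ and $(-)^{\Delta^1}$ preserve finite limits and receive a natural map from the identity.
They therefore lift to these categories and commute with fixed points.
Quillen's path object argument gives the model structures.
Filtered colimits and geometric realizations are computed on underlying objects, the latter as diagonals. This gives the second claim.
\end{proof}

\begin{proposition}\label{prop:endomorphism}
There is a cofibrant operad $O$ with a universal $\T_O$-algebra structure on $t$.
For each orbit $c=(S,H,k)$, the action induces an equivalence
$$O(S;k)^H\simeq\Map_\C(\T_c(t),t_k).$$
\end{proposition}

Universality means that for every operad $P$, the derived mapping space from $P$ to $O$ is the space of $\T_P$-algebra structures on $t$.

\begin{proof}
Evaluation at $t$ preserves colimits.
By \cite[\S4.7.1]{HA}, $t$ has an endomorphism algebra $\End(t)$ in $\End_\sigma(\C^K)$, and algebra structures on $t$ over a monad are the maps from that monad to $\End(t)$.

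We claim that $P\mapsto\T_P$ is a colimit-preserving functor from the $\infty$-category of operads to monads in $\End_\sigma(\C^K)$.
It preserves sifted colimits, which are computed on underlying objects on both sides.
By Lemma~\ref{lem:transfer} and \cite[Corollary~4.7.3.18]{HA}, the free operads on finite sums of orbits are compact projective generators.
So it suffices to show that $\T_{\Free(X)}$ is the free monad on $\T_X$ for a species $X$.
The free monad on $F\in\End_\sigma(\C^K)$ is the colimit of $F_0=\id$, $F_{n+1}=\id\sqcup F\circ F_n$ \cite[\S\S4.1--4.2]{GHK}.
The free operad is given by the same recursion, whose transition maps are inclusions of summands.
Since $\T$ preserves composition and coproducts, the claim follows.

Consequently $P\mapsto\Map(\T_P,\End(t))$ is representable, and we let $O$ be a cofibrant representing object.
Taking $P=\Free(c)$ gives the formula for the fixed points.
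\end{proof}

\subsection{The localization functor}

For a $K$-tuple $X$ of objects of $\N^+$, consider the relative tensor product
$$\T_X\ot_{\T_O}t=\bigl|\T_{X\circ O^{\circ\bullet}}(t)\bigr|\in\C^K.$$
This functor is $\Spe$-equivariant, since each $\T_Y$ preserves realizations.
It is therefore the $K$-th power of a functor $L\colon\N^+\to\C$.
For a sequence $Z$ we have $L(Z\circ O)\simeq\T_Z(t)$.
The functor $-\circ O$ preserves colimits, monomorphisms, and level equivalences.
Hence $L$ inverts level equivalences, and it takes coproducts, filtered colimits, diagonals, and pushouts along monomorphisms to the corresponding colimits in $\C$.
We call the maps inverted by $L$ the \emph{$L$-equivalences}.

\begin{proposition}\label{prop:L}
The functor $L\colon\N^+_\infty\to\C$ has a fully faithful right adjoint $G$.
The adjunction lifts to an adjunction $\widetilde L\colon\CAlg^+(\N^+)_\infty\rightleftarrows\Alg_{\Sym^+}(\C)\colon\widetilde G$.
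\end{proposition}

\begin{proof}
Since $L$ preserves colimits, it has a right adjoint, and $G(x)(S)^H\simeq\Map(\T_c(t),x)$ for the orbit $c$ given by $(S,H)$.
As $\T_c(t)$ is $\kappa$-compact, $G$ preserves $\kappa$-filtered colimits.
The right module $y_k=O(-;k)$ has $Ly_k\simeq t_k$, and the adjunction unit $y_k\to Gt_k$ is an equivalence by Proposition~\ref{prop:endomorphism}.
So the counit is an equivalence at each $t_k$. Every object of $\C$ is a $\kappa$-filtered colimit of such objects, hence $G$ is fully faithful.

By \eqref{eq:fixed}, the monad $\Sym^+$ descends to $\N^+_\infty$.
The comparison principle identifies its algebras with $\CAlg^+(\N^+)_\infty$.
As $L$ is equivariant, the adjunction lifts to algebras \cite[Corollary~7.3.2.7, Remark~7.3.2.13]{HA}.
\end{proof}

\section{Realization of power structures}\label{sec:realization}

The tensor unit of $\N$ lies outside $\N^+$ and is unrelated to $u$.
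We repair this by passing to modules, in a way reminiscent of the construction of $S$-modules in \cite{EKMM}.
Choose a cofibrant $A\in\CAlg^+(\N^+)$ representing $\widetilde Gu$, and set
$$B=1\sqcup A,\qquad\MM=\Mod_B(\N),\qquad F=B\ot-\colon\N\to\MM.$$
Colimits in $\MM$ are computed on the underlying simplicial sets.

\subsection{The model structure}

For $X\in\MM$ form the bar constructions
$$JX=|A\ot B^{\ot\bullet}\ot X|\in\N^+,\qquad\Res X=|F(B^{\ot\bullet}\ot X)|\in\MM.$$
There is an augmentation $JX\to X^+$, and $\Res X\to X$ is a level equivalence.
The functor $J$ preserves colimits, monomorphisms, diagonals, and level equivalences.
For $Z\in\N$ we have $J(X\ot Z)\cong JX\ot Z$ and a level equivalence $JFZ\to A\ot Z$.

A map in $\MM$ is a \emph{weak equivalence} if $LJ$ inverts it.
By equivariance, $L$-equivalences are stable under tensoring with objects of $\N^+$, and hence with objects of $\N$.
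In particular, $F$ takes $L$-equivalences to weak equivalences.

\begin{lemma}\label{lem:J}
Let $X\in\MM$.
\begin{enumerate}[(i)]
\item The maps $A\ot X\to X$, $FJX\to X$, and $X^+\to X$ are weak equivalences. Here $A\ot X$ is a module through $X$.
\item If $A\ot X^+\to X^+$ is an $L$-equivalence, then $F(X^+)\to X$ is a weak equivalence.
\item The functor $F$ induces an equivalence from $\C\simeq\N^+[L\text{-equivalences}^{-1}]$ to the localization of $\MM$ at the weak equivalences.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The functors $A\ot-$ and $FJ$ preserve level equivalences and diagonals.
Using $\Res X$, we may thus assume $X=FZ$ for the first two maps.
Up to level equivalence, $J$ turns both into $A\ot A\ot Z\to A\ot Z$.
This is an $L$-equivalence because $u\ot u\to u$ is an equivalence.
For the third map, apply the two-out-of-six property to $A\ot X^+\to A\ot X\to X^+\to X$.

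(ii): Apply the two-out-of-six property to $F(A\ot X^+)\to FJX\to F(X^+)\to X$. The first map is induced by the inclusion of the $0$-simplices of the bar construction.

(iii): Both $F$ and $J$ descend to the localizations.
There $FJ\simeq\id$ by (i), and $JF\simeq u\ot-$ is an equivalence.
\end{proof}

\begin{proposition}\label{prop:model}
The category $\MM$ has a combinatorial, left proper, tractable, pretty small model structure with these weak equivalences and with generating cofibrations
$$F(c\circ O)\times(\partial\Delta^m\to\Delta^m),\qquad c\text{ an orbit},\ m\ge0.$$
It is a flat symmetric monoidal model category satisfying Definition~\ref{def:power-model}(a), and all monomorphisms are h-cofibrations.
\end{proposition}

\begin{proof}
The functor $LJ$ preserves filtered colimits, so the weak equivalences form an accessible class closed under filtered colimits.
It takes pushouts along monomorphisms to pushouts, so monomorphisms are h-cofibrations.
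A map with the right lifting property against the generators is a level equivalence on $(-)^+$, hence a weak equivalence by Lemma~\ref{lem:J}(i).
These are the hypotheses of Smith's theorem in the form \cite[Proposition~A.2.6.13]{HTT}, which yields a left proper combinatorial model structure.
The generators have finitely presentable cofibrant domains and codomains. This gives pretty smallness and tractability \cite{Barwick}.

The tensor product of two modules $c\circ O$ is again of this form, so pushout products of cofibrations are cofibrations.
For a cofibration $s$ and any $Y$, the map $Y\ot_Bs$ is a monomorphism, since this holds for the generators.
Let $y$ be a weak equivalence.
Then $y\pp s$ is a weak equivalence if and only if $LJ$ takes the square $y\ot_Bs$ to a pushout.
The cofibrations $s$ with this property are closed under pushouts, transfinite compositions, and retracts.
They include the generators, because $J(y\ot_BFZ)\cong Jy\ot Z$ is an $L$-equivalence.
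This proves flatness, and with it the acyclic part of the pushout product axiom.

Finally, geometric realizations are diagonals, and $LJ$ takes diagonals to realizations.
It follows that $LJ$ also preserves tensors with simplicial sets, and (a) holds.
\end{proof}

\subsection{Symmetricity properties}

Call $X\in\MM$ \emph{split} if it is a retract of a module whose underlying extended sequence is, in each simplicial degree, a free $B$-module on a sequence.
Cofibrant modules are split, and so is $FZ$ for every $Z\in\N^+$.
The following lemma is the only place where the maps $\theta$ are used.

\begin{lemma}\label{lem:invariance}
For $n\ge1$ and any $\Sigma_n$-object $Y$ of $\MM$, the functor $E_Y(X)=(Y\ot_BX^{\ot_Bn})/\Sigma_n$ preserves weak equivalences between split modules.
\end{lemma}

\begin{proof}
For $Z\in\N^+$ we have $E_Y(FZ)=Y\ot_{\Sigma_n}Z^{\ot n}$. We first prove two claims.
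\begin{enumerate}[(1)]
\item $E_YF$ takes $L$-equivalences to weak equivalences.
\item $E_Y(F(A\ot Z))\to E_Y(FZ)$ is a weak equivalence.
\end{enumerate}
Resolve $Y$ by the monad $F(-\circ O)$ on extended sequences with a $\Sigma_n$-action.
This resolution has an equivariant extra degeneracy on underlying extended sequences, so it remains a resolution after applying $-\ot_{\Sigma_n}Z^{\ot n}$.
Weak equivalences are stable under diagonals and coproducts.
We may therefore assume that $Y=F(Y'\circ O)$, where $Y'$ is a single orbit $(\Sigma_n\times\Aut S)/H$ and $S$ may be empty.
Then
$$E_Y(FZ)=FW(Z),\qquad W(Z)=\Bigl(Z^{\ot n}\ot\bigotimes_{s\in S}y_{k_s}\Bigr)\Big/H.$$
The functor $W$ is the action of an orbit with inputs $\{1,\dots,n\}\sqcup S$.
Claim (1) thus follows from the equivariance of $L$.
The map in (2) is the composite
$$FW(A\ot Z)\to F(A\ot W(Z))\to FW(Z).$$
The first map is $F$ applied to a map that $L$ takes to $\theta$, and the second is a weak equivalence by Lemma~\ref{lem:J}(i). This proves (2).

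Now let $X$ be split.
In each simplicial degree, the bar resolution of $X$ has a $B$-linear extra degeneracy on underlying sequences.
Hence $E_Y(\Res X)\to E_Y(X)$ is a level equivalence.
By (1), $E_YFJ(\Res X)\to E_YFJ(X)$ is a weak equivalence as well.
Both $E_Y$ and $E_YFJ$ commute with diagonals.
To show that $E_Y(FJX)\to E_Y(X)$ is a weak equivalence, we may thus assume $X=FZ$.
In this case the claim follows from (1), applied to $JFZ\to A\ot Z$, and from (2).

If $X\to X'$ is a weak equivalence of split modules, then $JX\to JX'$ is an $L$-equivalence.
The lemma now follows from (1) and the previous paragraph.
\end{proof}

\begin{theorem}\label{thm:existence}
The category $\MM$ is a power model category. The unital power structure that it induces is equivalent to $(\C,\T,u)$.
\end{theorem}

\begin{proof}
Let $s$ be a family of generating cofibrations.
Then $s^{\pp n}$ is the product of a module $F\bigl(\bigotimes(c_i\circ O)^{\ot n_i}\bigr)$ with a monomorphism of simplicial $\Sigma_n$-sets.
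For $H\subset\Sigma_n$, this monomorphism is built from cells $H/H'\times(\partial\Delta^m\to\Delta^m)$, and $\bigl(\bigotimes(c_i\circ O)^{\ot n_i}\bigr)/H'$ is of the form $c\circ O$.
So $s^{\pp n}/H$ is a cofibration.
Moreover, $Y\ot_{\Sigma_n}s^{\pp n}$ is a monomorphism for every $Y$, hence an h-cofibration.
By (PS2), condition (b) and the nonacyclic half of symmetric h-monoidality hold.

For the acyclic half, (PS2) and tractability let us assume that $s\colon X\to X'$ is a family of acyclic cofibrations between cofibrant objects.
We use induction on $n$, for all $Y$ at once.
The map $Y\ot_{\Sigma_n}X^{\ot n}\to Y\ot_{\Sigma_n}X'^{\ot n}$ is a weak equivalence, by Lemma~\ref{lem:invariance} applied to one variable at a time.
In its decomposition (PS1), every map but the last is a pushout of an acyclic h-cofibration, by induction.
Hence the last map $Y\ot_{\Sigma_n}s^{\pp n}$ is a weak equivalence. Thus $\MM$ is a power model category.

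The split modules are stable under the action of $\Spe$, which preserves their weak equivalences by Lemma~\ref{lem:invariance}.
They contain the cofibrant modules, so they present $\MM_\infty$ with its power structure.
The functor $F$ from $\N^+$ to split modules is $\Spe$-equivariant, and so is $L$.
By Proposition~\ref{prop:L} and Lemma~\ref{lem:J}(iii), these two functors identify the power structures on $\C$ and $\MM_\infty$.
Finally, $FA\to B$ is a weak equivalence of nonunital commutative monoids by Lemma~\ref{lem:J}(ii), and $\widetilde LA\simeq u$. So the units correspond.
\end{proof}

\subsection{Commutative monoids}

The next criterion computes $\CAlg(\MM)_\infty$ in all our applications.

\begin{proposition}\label{prop:recognition}
Let $\cA$ be a presentable $\infty$-category, monadic over $\C$, with a functor $\cA\to\Alg_{\Sym^+}(\C)$ over $\C$ that takes the initial object to $u$.
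Suppose that
\begin{enumerate}[(i)]
\item for each $Y\in\cA$, the map $u\ot Y\to Y\ot Y\to Y$ is an equivalence;
\item if $Y\in\cA$ is free on $x\in\C$, then $u\sqcup\Sym^+(x)\to Y$ is an equivalence.
\end{enumerate}
Then $\CAlg(\MM)_\infty\simeq\cA$ over $\C$.
\end{proposition}

\begin{proof}
Applying $\widetilde G$ gives a functor from $\cA$ to the objects of $\CAlg^+(\N^+)_\infty$ under $A$.
Since $A$ is cofibrant, these are presented by the strict algebras $Y$ under $A$ \cite[Corollary~7.6.13]{Cisinski}.
For such an algebra, $1\sqcup Y$ is a commutative monoid in $\MM$. We obtain a functor $\cA\to\CAlg(\MM)_\infty$.
By (i) and Lemma~\ref{lem:J}(ii), $FY\to1\sqcup Y$ is a weak equivalence for $Y$ in the image of $\cA$. So the functor lies over $\C$.

Let $Y$ represent the free object on $x$, and let $Z\to Y$ represent $x\to Y$, with $Z$ cofibrant in $\N^+$.
The free commutative monoid on $FZ$ is $F(1\sqcup\Sym^+Z)$.
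Its map to $1\sqcup Y$ fits into a commutative square
$$\begin{array}{ccc}
F(A\ot(1\sqcup\Sym^+Z))&\longrightarrow&FY\\
\downarrow&&\downarrow\\
F(1\sqcup\Sym^+Z)&\longrightarrow&1\sqcup Y.
\end{array}$$
The vertical maps are weak equivalences by Lemma~\ref{lem:J}.
The top map is $F$ applied to $A\sqcup(A\ot\Sym^+Z)\to Y$.
This is an $L$-equivalence: after tensoring (ii) with $u$, it follows from (i) and $u\ot u\simeq u$ that $u\sqcup(u\ot\Sym^+x)\to Y$ is an equivalence.
So free objects are preserved, and we conclude by Lemma~\ref{lem:algebras}(i) and the comparison principle.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{thm:uniqueness}
Let $\M$ and $\M'$ be power model categories, and let $K$ be large enough for both.
Their unital power structures are equivalent if and only if $\M$ and $\M'$ are connected by a zigzag of strong symmetric monoidal left Quillen equivalences between power model categories.
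\end{theorem}

\begin{proof}
A strong symmetric monoidal left Quillen equivalence $\rho$ commutes with all $T_X$.
For a cofibrant replacement $u\to1$, the map $\rho(u)\to1$ becomes a weak equivalence after tensoring with any $\rho(X)$, $X$ cofibrant.
Since some $\rho(X)$ is weakly equivalent to $1$, flatness shows that $\rho(u)\to1$ is a weak equivalence. This proves one direction.

Conversely, it suffices to connect any $\M$ inducing $(\C,\T,u)$ with the category $\MM$ constructed above.
Represent $t$ by a family $\tilde t$ of cofibrant and fibrant objects of $\M$.
Its endomorphism operad, with constants omitted, has the Kan complexes $\Map_\M(T_c\tilde t,\tilde t_k)$ as its fixed points.
By Proposition~\ref{prop:endomorphism}, its classifying map to $O$ is an equivalence.
Since $O$ is cofibrant, we get a strict action of $O$ on $\tilde t$ that represents the universal action on $t$.

The relative composition product $\rho(X)=X\circ_O\tilde t$ is a strong symmetric monoidal simplicial left adjoint $\N\to\M$, with $\rho(c\circ O)=T_c\tilde t$.
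It is thus left Quillen on $\N^+$.
The first paragraph of the proof of Theorem~\ref{thm:existence} also shows that the cofibrations of $\N^+$ satisfy (b).
So the cofibrant objects of $\N^+$ are stable under $\Spe$, and they include $A$, as in Lemma~\ref{lem:algebras}(ii).
On cofibrant objects, the augmentation of the bar construction is a $\Spe$-equivariant transformation $L\to\rho$.
It is an equivalence on the generators $c\circ O$, hence everywhere.
Thus $\rho A$ is a cofibrant object of $\CAlg^+(\M)$ that represents $u$.

Let $1\to D$ be a fibrant replacement in $\CAlg(\M)$.
By Lemma~\ref{lem:algebras}(iii), there is a weak equivalence $\rho A\to D$ in $\CAlg^+(\M)$. It extends to a map $\rho B\to D$.
Consider the strong symmetric monoidal left adjoints
$$\MM\xrightarrow{\ \rho'\ }\Mod_D(\M)\xleftarrow{\ D\ot-\ }\M,\qquad\rho'(X)=D\ot_{\rho B}\rho X.$$
The middle term is a power model category by (PS3), and $D\ot-$ is a Quillen equivalence by flatness.

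We have $\rho'F\cong D\ot\rho$.
Hence $\rho'$ is left Quillen for the model structure of Lemma~\ref{lem:transfer} on $\MM$, which has the same cofibrations as ours.
Let $X\in\MM$ be cofibrant.
Then $JX$ and $\Res X$ are realizations of Reedy cofibrant objects, because $1\to B$ includes a summand with cofibrant complement.
We claim that $\rho'(FJX)\to\rho'(X)$ is a weak equivalence.
Using $\Res X$, we reduce to $X=FZ$ with $Z$ cofibrant.
The map is then equivalent to $D\ot\rho A\ot\rho Z\to D\ot\rho Z$, which is a weak equivalence.

The functor $\rho'FJ\cong D\ot\rho J$ preserves weak equivalences between cofibrant objects, so $\rho'$ does too.
By tractability, $\rho'$ is left Quillen for the model structure of Proposition~\ref{prop:model}.
It is a Quillen equivalence because $F$ and $D\ot\rho$ both induce equivalences out of $\C$.
\end{proof}

\begin{corollary}
The unital power structure of a power model category determines the homotopy theory of its commutative monoids, and that of its algebras over any colored simplicial operad without constants.
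\end{corollary}

\begin{proof}
For the first claim, apply Proposition~\ref{prop:recognition} to $\cA=\CAlg(\M)_\infty$.
For the second, a free algebra on a cofibrant object has a cofibrant underlying object.
By the comparison principle, each functor in the zigzag therefore induces an equivalence on algebras.
\end{proof}

\numberwithin{equation}{section}

\section{Twisting of power structures}\label{sec:twist}

This section constructs monoidal endofunctors of $\Spe$. They produce new power structures from old ones.
The construction uses the automorphism group of a rooted tree, a basic example of a self-similar group \cite{Nekrashevych}.

Let $\Phi$ be a set with a weight function $d\colon\Phi\to\{3,4,\dots\}$, and let $\Phi^*$ be the free monoid on $\Phi$.
For a word $w=\varphi_1\cdots\varphi_l$ put $\Lambda(w)=\prod_i\{1,\dots,d(\varphi_i)\}$.
We call the projections $\Lambda(vw)\to\Lambda(v)$ \emph{prefix maps}.
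Let $\Gamma=\Gamma_\Phi$ be the group of all families of permutations of the sets $\Lambda(w)$ that commute with the prefix maps.
An element of $\Gamma$ is an arbitrary choice of a permutation in $\Sigma_{d(\varphi)}$ for each word $v$, each $x\in\Lambda(v)$, and each $\varphi\in\Phi$.
So $\Gamma$ is transitive on each $\Lambda(w)$.
The stabilizer of $x\in\Lambda(v)$ acts on the fibers $\Lambda(w)$ of the maps $\Lambda(vw)\to\Lambda(v)$ through a surjection onto $\Gamma$.

\begin{lemma}\label{lem:prefix}
Every quotient of the $\Gamma$-set $\Lambda(w)$ is given by a prefix map.
The prefix maps are the only equivariant maps $\Lambda(w)\to\Lambda(w')$.
\end{lemma}

\begin{proof}
Let $U$ be the fiber of a quotient map through $x$.
Choose $y\in U$ whose common initial segment with $x$ has minimal length $l$.
If $y\neq x$, the stabilizer of $x$ is transitive on the points that share exactly $l$ initial entries with $x$.
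The stabilizer of $y$ is transitive on those that share more.
Both preserve $U$, so $U$ consists of all points that share at least $l$ initial entries with $x$.

An equivariant map sends $x\in\Lambda(w)$ to a point $x'$ fixed by the stabilizer of $x$.
Suppose $w'$ is not a prefix of $w$. Then the permutation governing the first entry of $x'$ beyond the common prefix can be chosen freely without moving $x$, which is impossible.
So $w'$ is a prefix of $w$.
If $x'$ differs from $x$ in some entry, then at the first such entry we can move $x'$ and fix $x$, because $d\ge3$.
Hence $x'$ is an initial segment of $x$.
\end{proof}

For a colored set $I$ and a map $w\colon I\to\Phi^*$, consider the colored $\Gamma$-set $S_w=\coprod_{i\in I}\Lambda(w_i)$.
For a species $X$, define
$$X^\Phi(I;k)=\coprod_{w\colon I\to\Phi^*}X(S_w;k)^\Gamma.$$

\begin{proposition}\label{prop:twist}
The functor $X\mapsto X^\Phi$ is a monoidal endofunctor of $\Spe$. It preserves coproducts and fixes the orbits with at most two inputs.
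\end{proposition}

\begin{proof}
An element of $(X^\Phi\circ Y^\Phi)(I;k)$ consists of a colored partition $I\to P$, words $v_b$ for $b\in P$, words $w_i$ for $i\in I$, and invariant elements $p\in X(S_v;k)$ and $q_b\in Y(S_{w|I_b};k_b)$.
Send it to the words $v_bw_i$, $i\in I_b$, and to the element obtained from $p$ by substituting $q_b$ at every point of $\Lambda(v_b)$.
This element is $\Gamma$-invariant. The resulting map $X^\Phi\circ Y^\Phi\to(X\circ Y)^\Phi$ is associative and unital, because substitution is.

To see that it is bijective, use \eqref{eq:fixed}.
A $\Gamma$-invariant element of $(X\circ Y)(S_{w'};k)$ determines a quotient $\Gamma$-set of $S_{w'}$.
By Lemma~\ref{lem:prefix}, each orbit $b$ of this quotient is uniquely isomorphic to $\Lambda(v_b)$ for a unique word $v_b$, and the quotient map consists of prefix maps.
This recovers $I\to P$ and the factorizations $w'_i=v_bw_i$.
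The remaining data in \eqref{eq:fixed} are an invariant $p$ and, for each $b$, an element of $Y(S_{w|I_b};k_b)$ fixed by the stabilizer of a point of $\Lambda(v_b)$.
This stabilizer acts through a surjection onto $\Gamma$, so we recover $q_b$.

Fixed points commute with coproducts. If $|S_w|\le2$, all the words $w_i$ are empty. This gives the other claims, and shows that the monoidal unit is preserved.
\end{proof}

\begin{theorem}\label{thm:twist}
For every power model category $\M$ and every $\Phi$, there are a power model category $\M^\Phi$ and equivalences
$$\M^\Phi_\infty\simeq\M_\infty,\qquad\CAlg(\M^\Phi)_\infty\simeq\Fun(B\Phi^*,\CAlg(\M)_\infty).$$
The first preserves the functor $\ot$ and the unit object, and the second is compatible with the forgetful functors.
\end{theorem}

\begin{proof}
Let $\T$ be the power structure of $\M$.
By Proposition~\ref{prop:twist}, $X\mapsto\T_{X^\Phi}$ is a power structure with the same functor $\ot$, once $\kappa>|\Phi|$ and $K$ is large.
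The twist $P$ of the nonunital commutative operad has $P(I)=(\Phi^*)^I$.
Its strict algebras are the nonunital commutative monoids with an action of $\Phi^*$.
Give $u$ the trivial action.
The map $\theta$ for the twisted structure and an orbit $c$ is then the coproduct of the maps $\theta$ for $\T$ and the orbits of $c^\Phi$.
So $u$ is a unit, and Theorem~\ref{thm:existence} provides $\M^\Phi$.

The $\infty$-category $\cA=\Fun(B\Phi^*,\CAlg(\M)_\infty)$ is presented by strict diagrams \cite[Proposition~4.2.4.4]{HTT}.
It therefore maps to $\Alg_P(\M)_\infty$.
Projectively cofibrant diagrams are objectwise cofibrant, so $\Alg_P(\M)_\infty\simeq\Alg_{\T_P}(\M_\infty)$ as in Lemma~\ref{lem:algebras}(iii).
The free object of $\cA$ on a cofibrant $x$ is $\Sym(\Phi^*\cdot x)=1\sqcup T_P(x)$.
Hence Proposition~\ref{prop:recognition} applies.
\end{proof}

\numberwithin{equation}{subsection}

\section{Applications to spectra and spaces}\label{sec:applications}

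\subsection{Commutative ring spectra}

\begin{corollary}\label{cor:spectra}
For every set $\Phi$, there is a power model category that presents the symmetric monoidal $\infty$-category $\Sp$ of spectra, and whose commutative monoids present the $\mathrm E_\infty$-rings equipped with a $\Phi$-indexed family of endomorphisms.
For $\Phi$ empty or of distinct infinite cardinalities, these $\infty$-categories are pairwise inequivalent.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:twist} to symmetric spectra, whose commutative monoids present $\mathrm E_\infty$-rings \cite{PS2,PS3}.
The resulting symmetric monoidal structure on $\Sp$ preserves colimits and has the sphere $\mathbb S$ as its unit. It is thus the smash product \cite[Corollary~4.8.2.19]{HA}.

The stabilization of the $\infty$-category of $\mathrm E_\infty$-rings over $\mathbb S$ is $\Sp$ \cite[Theorem~7.3.4.13]{HA}.
So the stabilization of $\Fun(B\Phi^*,\CAlg(\Sp))$ over its initial object is $\Fun(B\Phi^*,\Sp)\simeq\Mod_{\mathbb S[\Phi^*]}$.
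The group $\pi_0\mathrm{THH}(\mathbb S[\Phi^*])$ depends only on this $\infty$-category, and it is free abelian on the cyclic words in $\Phi$.
Its rank is $1$ if $\Phi$ is empty and $|\Phi|$ if $\Phi$ is infinite.
\end{proof}

\subsection{Graded semirings}

Let $\CMon$ be the $\infty$-category of $\mathrm E_\infty$-spaces, with its tensor product \cite{GGN}.
Its unit is the groupoid $\Fin$ of finite sets.
A \emph{semiring} is an associative algebra in $\CMon$.
A \emph{graded semiring} is a semiring $R$ with a map to $\NN$ whose fibers $R_0$ and $R_1$ are contractible.
The unit map restricts to $B\Sigma_2\to R_2$, and we write $\tau\in\pi_1(R_2,1+1)$ for the image of the transposition.
A \emph{model of spaces} is a power model category $\M$ with $\M_\infty\simeq(\cS,\times)$.

\begin{theorem}\label{thm:spaces}\
\begin{enumerate}[(i)]
\item For every model of spaces $\M$, there are a graded semiring $R$ with $R_n\simeq\Sym^n(*)$ and an equivalence $\CAlg(\M)_\infty\simeq\Mod_R(\CMon)$ over $\cS$.
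\item Every graded semiring for which $B\Sigma_2\to R_2$ is an equivalence arises in this way.
\item If $R$ arises in this way, then $\tau$ is central in $\pi_1(R_2,1+1)$.
\end{enumerate}
\end{theorem}

Part (ii) requires the twists of \S\ref{sec:twist} to depend coherently on $\Phi$.
Let $R_\Phi$ be the free semiring on $\Phi$, graded by $d$. It is the groupoid of finite sets labeled by words.
Let $\FF$ be the full subcategory of semirings over $\NN$ spanned by the $R_\Phi$ with $\Phi$ finite.
For any semiring $R'$ over $\NN$, the $\infty$-category $\FF_{/R'}$ has finite coproducts, so it is sifted. Put
\begin{equation}\label{eq:coreflection}
R=\colim_{\FF_{/R'}}R_\Phi\longrightarrow R'.
\end{equation}
For $n\ge3$, the weight $n$ part is corepresented by an object of $\FF$, so $R_n\simeq R'_n$.
In weights at most $2$, every $R_\Phi$ agrees with $\Fin$, and hence so does $R$.
In particular, \eqref{eq:coreflection} is an equivalence for the semirings in (ii).

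For a semiring $R$, let $\mathsf B_R$ be the monad on $\cS^K$ associated with the functor $\Mod_R\to\cS^K$ that takes a module to the constant family on its underlying space.
Thus $\mathsf B_R(x)_k=R\ot\coprod_jx_j$.
These monads form an algebra $\mathsf B$ in the monoidal $\infty$-category $\mathcal E=\Fun(\FF,\End_\sigma(\cS^K))$, and the slice $\mathcal E_{/\mathsf B}$ is again monoidal.

\begin{proposition}\label{prop:flat}
There is a monoidal functor $\Spe\to\mathcal E_{/\mathsf B}$, $X\mapsto X^\flat$, whose value at $R_\Phi$ is
$$X^\flat(x)_k=\colim_{I\in\Sigma_K}X^\Phi(I;k)\times\prod_{i\in I}x_{k_i},$$
the colimit being taken in $\cS$.
\end{proposition}

\begin{proof}
A functor in $\End_\sigma(\cS^K)$ is determined by its restriction to finite colored sets $V$.
So $\mathcal E_{/\mathsf B}$ is the $\infty$-category of functors to $\cS$ from the category of quadruples $(\Phi,V,k,r)$ with $r\in R_\Phi\ot V$.
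Such an $r$ is a finite set $I$ with a map $(w,a)\colon I\to\Phi^*\times V$.
It gives a colored $\Gamma_\Phi$-set $S_r=\coprod_i\Lambda(w_i)$. We put
$$X^\flat(\Phi,V,k,r)=X(S_r;k)^{\Gamma_\Phi},$$
which is empty if $I$ is empty. This is a set, so functoriality only has to be checked on the homotopy category.
It is evident for maps of $V$ and for isomorphisms of $r$.

A map $f\colon R_\Phi\to R_\Psi$ is given by objects $f(\varphi)$ of weight $d(\varphi)$, and it takes a word to the product of the images of its letters.
Choose bijections $\beta_\varphi\colon\Lambda(\varphi)\cong S_{f(\varphi)}$.
Their products and sums give bijections $\Lambda(w)\cong S_{f(w)}$ and $S_r\cong S_{f(r)}$.
The prefix maps correspond to the projections $S_{f(v)f(w)}\to S_{f(v)}$, which are $\Gamma_\Psi$-equivariant.
So $\Gamma_\Psi$ acts through a homomorphism to $\Gamma_\Phi$, and we obtain an inclusion
$$X(S_r;k)^{\Gamma_\Phi}\to X(S_{f(r)};k)^{\Gamma_\Psi}.$$
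Changing the $\beta_\varphi$ by permutations $\sigma_\varphi$ changes the bijection by the element of $\Gamma_\Phi$ that applies the $\sigma_\varphi$ entrywise.
The inclusion is therefore independent of the choices.
Choices for two composable maps determine a choice for their composite, and an isomorphism $f\cong f'$ transports choices for $f$ to choices for $f'$.
Hence $X^\flat$ is a functor.
At $R_\Phi$, the displayed formula holds for finite sets $x$ by construction, and for all $x$ because both sides preserve sifted colimits.

The objects $X^\flat$ are $0$-truncated in $\mathcal E_{/\mathsf B}$, so all mapping spaces into them are sets.
A lax monoidal structure on $X\mapsto X^\flat$ therefore amounts to maps $X^\flat\circ Y^\flat\to(X\circ Y)^\flat$ and a unit map, satisfying the usual equations.
These maps can be defined on elements.
An element of $X^\flat Y^\flat(V)$ consists of words $v_b$, an invariant $p\in X(S_v;k)$, and pairs $r_b$, $q_b\in Y(S_{r_b};k_b)^{\Gamma_\Phi}$.
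It lies over $r=\sum v_br_b$, and $S_r=\coprod_b\Lambda(v_b)\times S_{r_b}$.
We send it to the substitution of the $q_b$ into $p$.
This is compatible with isomorphisms and with maps of $V$.
It is compatible with $f$, as one sees by using the same $\beta_\varphi$ for every occurrence of a letter.
The equations hold because substitution is associative and unital.

At $R_\Phi$, the displayed homotopy orbit functors compose according to substitution of species, since partitions into nonempty blocks have no automorphisms.
Under this identification, the structure maps are induced by the isomorphisms of Proposition~\ref{prop:twist}.
They are thus equivalences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spaces}]
(i): By Lemma~\ref{lem:algebras}, $\cA=\CAlg(\M)_\infty$ is monadic over $\cS$, and the forgetful functor preserves sifted colimits.
Its initial object has a contractible underlying space, so $\cA$ is pointed.
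The coproduct of two cofibrant commutative monoids is their tensor product, which is a derived tensor product by Lemma~\ref{lem:algebras}(ii) and flatness.
So the forgetful functor takes coproducts to products, naturally in both variables, and $\cA$ is semiadditive.
It follows that the forgetful functor lifts to a conservative, limit- and colimit-preserving functor $\cA\to\CMon$.
By \cite[Theorem~4.6]{GGN} and \cite[Proposition~4.8.5.8]{HA}, $\cA$ consists of the modules over a semiring $R$.

The underlying space of $R$ is the free commutative monoid $\coprod_{n\ge0}\Sym^nQ$ on a cofibrant replacement $Q\to1$.
Addition and multiplication are induced by the maps $\Sym^m\ot\Sym^n\to\Sym^{m+n}$ and $\Sym^m\Sym^n\to\Sym^{mn}$. This gives the grading.

(ii): The colimit over the sifted $\infty$-category $\FF_{/R}$ is a monoidal functor $\mathcal E\to\End_\sigma(\cS^K)$, and it takes $\mathsf B$ to $\mathsf B_R$.
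Let $\T_X$ be the image of $X^\flat$.
Then $\T$ is a monoidal functor, and it lifts to the slice over $\mathsf B_R$.
It satisfies Definition~\ref{def:power}(i), and its functor $\ot$ is the cartesian product, since these facts hold naturally at every $R_\Phi$.
If $\kappa$ exceeds the size of $\FF_{/R}$, the functors $\T_c$ preserve $\kappa$-small spaces. So $\T$ is a power structure for large $K$.

Let $u=*$.
Then $\theta$ is the first map of \eqref{eq:theta} followed by the projection away from $\Sym^m(*)$, so it is the colimit of the corresponding maps at the $R_\Phi$.
At $R_\Phi$ it is obtained by applying the formula of Proposition~\ref{prop:flat} to the projection $*\times x_j\to x_j$.
Thus $u$ is a unit, and Theorem~\ref{thm:existence} gives a power model category $\MM$ with $\MM_\infty\simeq\cS$.
Its unit is the point, so its symmetric monoidal structure is cartesian.

The map to $\mathsf B_R$ identifies $\Sym^n(x)$ with the weight $n$ part of $R\ot x$ for $n\ge1$, because it does so at each $R_\Phi$.
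It also provides a functor $\Mod_R\to\Alg_{\Sym^+}(\cS)$ over $\cS$, under which $Y\ot Y\to Y$ is the addition of $Y$.
The hypotheses of Proposition~\ref{prop:recognition} now say that $0$ is a neutral element and that the weight $0$ part of $R\ot x$ is contractible. Both hold.

(iii): The group $\Sigma_2\times\Sigma_2$ acts on $Q^{\ot2}\ot Q^{\ot2}$, and the quotient by the diagonal subgroup is $W=\Sym^2(Q\ot Q)$.
So $W$ has a residual action of a group $C$ of order~$2$.
The two maps $Q\ot Q\to Q$ induce $C$-invariant weak equivalences $p_1,p_2\colon W\to\Sym^2Q\simeq R_2$.
Consequently $p_1$ and the projection to $BC$ give an isomorphism $\pi_1(W_{hC})\cong\pi_1(R_2)\times C$, and $p_2$ is surjective on $\pi_1(W_{hC})$.

Since $Q^{\ot4}$ is contractible, we have a map $B(\Sigma_2\times\Sigma_2)\to W_{hC}$.
Its composite with $p_i$ is the $i$-th projection followed by $B\Sigma_2\simeq(Q^{\ot2})_{h\Sigma_2}\to\Sym^2Q$.
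The latter map is the symmetry of $1+1$, because the addition of a commutative monoid is induced by its fold map.
Let $g\in\pi_1(W_{hC})$ be the image of the transposition in the second factor.
Then $p_1(g)$ is trivial, so $g$ is central. Hence $p_2(g)=\tau$ is central.
\end{proof}

\begin{example}\label{ex:F2}
Let $R$ be the groupoid of finite-dimensional vector spaces over the field with two elements, with direct sum and tensor product, graded by dimension.
The forgetful functor $\Mod_R\to\CMon$ is conservative and preserves limits and colimits.
It thus defines a $\Theta$-structure on spaces in the sense of \cite{NT}.
The transposition is not central in $\pi_1(R_2)=\mathrm{GL}_2(\mathbb F_2)$, and $R$ has only one grading.
So this $\Theta$-structure is not induced by any model of spaces.
\end{example}

\subsection{The Dold--Thom theorem}

Let $\M$ be a model of spaces with semiring $R$.
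Its \emph{coefficient ring} is the group completion $E$ of $R$, a connective ring spectrum \cite{GGN}.
The grouplike objects of $\CAlg(\M)_\infty$ are the connective $E$-modules.
For a cofibration $1\to X$, let $\SP^\infty(X)=\colim_nX^{\ot n}/\Sigma_n$ be the free commutative monoid on the pointed object $X$.

\begin{corollary}\label{cor:dold-thom}
If $X$ represents a connected space, then $\SP^\infty(X)\simeq\Omega^\infty(E\wedge X)$.
A connective ring spectrum $E$ is the coefficient ring of a model of spaces if and only if there is a ring homomorphism $\pi_0E\to\Z$.
\end{corollary}

\begin{proof}
The functor $\SP^\infty$ is left Quillen, and its derived functor is left adjoint to the forgetful functor from $\Mod_R$ to pointed spaces.
The free $R$-module on a connected pointed space is connected.
It is therefore grouplike and agrees with its group completion $\Omega^\infty(E\wedge X)$.
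The grading $R\to\NN$ induces a ring homomorphism $\pi_0E\to\Z$.

Conversely, given such a homomorphism, put $R'=\Omega^\infty E\times_\Z\NN$ and define $R$ by \eqref{eq:coreflection}.
By Theorem~\ref{thm:spaces}(ii), $R$ comes from a model of spaces.
The map $R\to R'$ is an equivalence in weights at least $3$.
So the telescope of $R$ under addition of $1$ is $\Omega^\infty E$, on which all of $\pi_0R$ acts invertibly.
By the group completion theorem \cite{MS}, the ring map from the group completion of $R$ to $E$ is a homology isomorphism of infinite loop spaces.
It is thus an equivalence.
\end{proof}

\end{document}
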